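\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\Lp}{L^{p(\cdot)}(w)}
\newcommand{\hp}{h^{p(\cdot)}(w)}
\newcommand{\hA}{h^{p(\cdot),q,L;v}(w)}
\newcommand{\LH}{{\mathcal P}_0\cap{\rm LH}_0\cap{\rm LH}_\infty}
\newcommand{\dx}{\,{\rm d}x}

\begin{document}

\title[A short proof of an atomic decomposition]
{A short proof of the atomic decomposition of weighted local
Hardy spaces with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

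\begin{abstract}
We give a short proof of the atomic characterization of weighted local
Hardy spaces with variable exponents stated by Izuki, Nogayama, Noi and
Sawano. Bounded atoms come from one telescoping sum, without a Whitney
covering, a Calder\'on--Zygmund decomposition or a density argument.
Sums of atoms are estimated by one scalar maximal inequality.
The decomposition is proved under the original hypotheses.
The converse is false as originally stated, already for the weight
$e^x$ on the line. We prove it, for the whole range of parameters, under
a condition linking the weight to the exponent, and we determine exactly
the weights for which the original statement is true.
\end{abstract}

\maketitle

\section{Introduction}

Extending work of Rychkov \cite{Rychkov} and Tang \cite{Tang},
Izuki, Nogayama, Noi and Sawano \cite{INNS} introduced weighted local
Hardy spaces with variable exponents. Their main theorem describes these
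spaces by atoms. The aim of this note is to prove that theorem simply,
and to correct its statement. We first recall the definitions.
References to \cite{INNS} are to the arXiv version of June 2022.

Cubes are compact, with edges parallel to the axes. A cube $Q$ has side
length $\ell(Q)$, and $tQ$ is its concentric dilate. The open ball with
center $x$ and radius $t$ is $B(x,t)$. A weight $w$ is a locally
integrable function that is positive almost everywhere. We put
\[
w(Q)\equiv\int_Q w\dx,\qquad
m_Q(g)\equiv\frac1{|Q|}\int_Q g\dx,\qquad
m_{Q,w}(g)\equiv\frac1{w(Q)}\int_Q gw\dx,
\]
and
\[
U(x)\equiv x+[-\tfrac12,\tfrac12]^n,\qquad W(x)\equiv w(U(x)).
\]
For $1<s<\infty$, the class $A^{\rm loc}_s$ is defined by
\begin{equation}\label{eq:As}
\sup_{|Q|\le1}m_Q(w)\,m_Q(w^{-\frac1{s-1}})^{s-1}<\infty.
\end{equation}
The union of these classes is $A^{\rm loc}_\infty$, and
$q_w\equiv\inf\{s>1:w\in A^{\rm loc}_s\}$.

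We write $p(\cdot)\in\LH$ if the infimum $p_-$ and the supremum $p_+$ of
$p(\cdot)$ lie in $(0,\infty)$ and, for some number $p_\infty$,
\[
|p(x)-p(y)|\lesssim\frac1{\log(1/|x-y|)}\quad(|x-y|\le\tfrac12),
\qquad
|p(x)-p_\infty|\lesssim\frac1{\log(e+|x|)}.
\]
These are the conditions ${\rm LH}_0$ and ${\rm LH}_\infty$. Constants
implicit in $\lesssim$ and $\sim$ depend only on the dimension, the
weight, the exponent and the fixed parameters. The quasi-norm of $\Lp$ is
\[
\|g\|_{\Lp}\equiv\inf\Big\{\lambda>0:
\int_{\Rn}|g(x)/\lambda|^{p(x)}w(x)\dx\le1\Big\}.
\]

Let $N\in{\mathbb N}_0\equiv\{0,1,\ldots\}$ and $K\equiv2^{3n+30}$.
Let $\cD^0_N$ consist of the functions
$\varphi\in\cD\equiv C_{\rm c}^\infty(\Rn)$ with
$|\partial^\alpha\varphi|\le\chi_{B(0,1)}$ for $|\alpha|\le N+1$, and
define $\cD_N$ likewise with $B(0,K)$. For $f\in\cD'$ and
$\varphi_t\equiv t^{-n}\varphi(\cdot/t)$, set
\begin{align*}
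\cM^0_Nf(x)&\equiv\sup\{|\varphi_t*f(x)|:0<t<1,\ \varphi\in\cD^0_N\},\\
\cM_Nf(x)&\equiv\sup\{|\varphi_t*f(z)|:|z-x|<t<1,\ \varphi\in\cD_N\}.
\end{align*}
(The further requirement $\int\varphi\ne0$ in \cite{INNS} does not change
these suprema, as one sees by taking convex combinations.)
The space $\hp$ consists of the $f\in\cD'$ with
$\|f\|_{\hp}\equiv\|\cM_Nf\|_{\Lp}<\infty$.

\begin{definition}
A $(p(\cdot),q,L)_w$-\emph{atom} on a cube $Q$ with $|Q|\le1$ is a
function $a$ supported on $Q$ such that $\|a\|_{L^q(w)}\le w(Q)^{1/q}$
and, if $|Q|<1$, $\int x^\alpha a\dx=0$ for $|\alpha|\le L$.
When $w(\Rn)<\infty$, a \emph{single atom} is a function $a_0$ with
$\|a_0\|_{L^q(w)}\le w(\Rn)^{1/q}$. The quasi-norm of $f$ in $\hA$ is the
infimum of
\[
|\lambda_0|+
\Big\|\Big(\sum_{j\ge1}|\lambda_j|^v\chi_{Q_j}\Big)^{1/v}\Big\|_{\Lp}
\]
over all expansions $f=\sum_{j\ge0}\lambda_ja_j$ in $\cD'$, where $a_0$
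is a single atom and $a_j$ is an atom on $Q_j$ for $j\ge1$.
The term $j=0$ is absent if $w(\Rn)=\infty$.
\end{definition}

Theorem 1.5 of \cite{INNS} asserts that $\hp=\hA$ for every
$w\in A^{\rm loc}_\infty$ and every $p(\cdot)\in\LH$, provided that
\begin{equation}\label{eq:par}
v\in(0,p_-)\cap(0,1],\quad
N\ge L\ge\Big[n\Big(\frac{q_w}v-1\Big)\Big],\quad
\max(q_w,p_+)<q\le\infty.
\end{equation}
It also imposes a second lower bound on $N$, which we shall not need.
We prove the following.

\begin{theorem}\label{thm:main}
Let $w\in A^{\rm loc}_\infty$ and $p(\cdot)\in\LH$, and assume
\eqref{eq:par}.
\begin{enumerate}
\item
We have $\hp\hookrightarrow\hA$.
\item
Suppose also that
\begin{equation}\label{eq:C}
\sup_{|x-y|\le1}|p(x)-p(y)|\,|\log W(x)|<\infty.
\end{equation}
Then $\hp=\hA$, and for all $f\in\cD'$,
\[
\|f\|_{\hA}\sim\|\cM_Nf\|_{\Lp}\sim\|\cM^0_Nf\|_{\Lp}.
\]
\end{enumerate}
\end{theorem}

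The last equivalence is the conclusion of \cite[Theorem 1.1]{INNS}, so
that result needs no separate proof.

Condition \eqref{eq:C} does not appear in \cite{INNS}. It is void for
constant exponents. By ${\rm LH}_\infty$, it holds for every exponent as
soon as
\begin{equation}\label{eq:poly}
|\log W(x)|\lesssim\log(e+|x|),
\end{equation}
and in particular for all weights in the global class $A_\infty$.
It cannot be omitted.

\begin{theorem}\label{thm:sharp}
Suppose that $w\in A^{\rm loc}_\infty$ does not satisfy \eqref{eq:poly}.
Then there are an exponent $p(\cdot)\in\LH$ with values in $[4/3,4]$ and a
function $f$ such that, for all parameters as in \eqref{eq:par},
\[
f\in\hA,\qquad \cM^0_Nf\in\Lp,\qquad f\notin\hp.
\]
\end{theorem}

Thus Theorems 1.1 and 1.5 of \cite{INNS} are false as stated.
For a given $w\in A^{\rm loc}_\infty$, each of them holds for all
exponents if and only if $w$ satisfies \eqref{eq:poly}.
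We do not claim that \eqref{eq:C} is necessary for each individual pair
$(p(\cdot),w)$. However, our proof applies to every pair for which the
weighted maximal inequality used in \cite{INNS} is valid; see
Remark \ref{rem:gap}.

Part (1) of Theorem \ref{thm:main} follows from a pointwise statement
involving neither the weight nor the exponent. Call an atom with
$q=\infty$ a \emph{bounded atom}. Its size condition is $|a|\le\chi_Q$,
so it is an atom for every $q$ and $w$.

\begin{theorem}\label{thm:point}
Let $N,L\in{\mathbb N}_0$ and $v>0$. If $f\in\cD'$ and $\cM^0_Nf$ is
finite almost everywhere, then $f=\sum_{j\ge1}\lambda_ja_j$
unconditionally in $\cD'$, where $\lambda_j\ge0$, each $a_j$ is a bounded
atom on a cube $Q_j$, and
\[
\Big(\sum_{j\ge1}\lambda_j^v\chi_{Q_j}\Big)^{1/v}
\le C(n,N,L,v)\,\cM_Nf.
\]
\end{theorem}

Let us compare our argument with earlier ones. Atomic decompositions of
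$H^p(\Rn)$ are due to Coifman \cite{Coifman} and Latter \cite{Latter},
and the local version to Goldberg \cite{Goldberg}. The proofs in
\cite{INNS,Tang} follow Stein \cite{Stein}. They take a
Calder\'on--Zygmund decomposition at each height, with Whitney cubes and
polynomial projections, estimate the maximal functions of its good and
bad parts, and pass through a dense subspace. The pointwise bound of
Theorem \ref{thm:point} is implicit in that construction, and what we
offer is its proof. The Calder\'on--Zygmund route remains in use; see
\cite{CR}. The general theories for ball quasi-Banach function spaces,
such as \cite{SHYY,LZ}, assume a vector-valued inequality for the global
maximal operator, which excludes exponential weights.

A second route begins with Calder\'on \cite{Calderon} and cuts a
reproducing formula along the level sets of a maximal function. Wilson's
short proof \cite{Wilson} is of this kind; it uses harmonic extensions and
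produces $L^2$-atoms. The work closest to ours is that of Dekel,
Kerkyacharian, Kyriazis and Petrushev \cite{DKKP}, who obtain bounded
atoms in $H^p(\Rn)$ for $p\le1$. We share with them the mollifier with
vanishing moments, the use of telescoping for the $L^\infty$ bound, and
the use of an ordering to separate overlapping pieces. They first bound
the part of $f$ belonging to each level, then split it by a Whitney
covering, and then bound the pieces by a second case analysis.
Here one rule, \eqref{eq:rule}, assigns every dyadic cube to an atom, and
both the size of the atoms and their bounded overlap follow from one
inclusion between cubes. We also need no factorization of the reproducing
kernel, and no integrability of the maximal function. The construction
imitates the stopping times used for martingales \cite{Herz}, and our
families of cubes resemble the coherent regions of David and Semmes
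\cite{DS}.

For sums of atoms we use a known duality argument; see \cite{ST,Sawano}
and \cite[Theorem 5.1]{INNS}. We apply it to the whole maximal function of
an atom, including the tail. This removes the vector-valued inequalities,
the classes $A^{\rm loc}_{p(\cdot)}$ and the appendix of \cite{INNS}.
The one maximal inequality that remains is proved below by the pointwise
method of Diening \cite{Diening} and Cruz-Uribe, Fiorenza and Neugebauer
\cite{CFN}; see \cite{AHH} for general measures.
No result of \cite{INNS} is used.

Section \ref{s2} contains the facts on weights and the maximal inequality.
Theorems \ref{thm:main} and \ref{thm:point} are proved in
Section \ref{s3}. Section \ref{s4} gives examples and proves
Theorem \ref{thm:sharp}.

\section{Preliminaries}\label{s2}

Throughout this section, $w\in A^{\rm loc}_\infty$ and $s>q_w$.

\subsection{Local weights}

H\"older's inequality and \eqref{eq:As} give, for $|Q|\le1$,
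\begin{equation}\label{eq:avg}
m_Q(|g|)\lesssim m_{Q,w}(|g|^s)^{1/s}.
\end{equation}
Taking $g=\chi_S$ for a cube $S\subset Q$, we get
\begin{equation}\label{eq:dbl}
w(Q)\lesssim(|Q|/|S|)^s\,w(S).
\end{equation}
A chain of overlapping unit cubes then shows that
\begin{equation}\label{eq:W}
W(x)\sim W(y)\quad\text{if }|x-y|\lesssim1.
\end{equation}
The same applies to $w^{-1/(s-1)}\in A^{\rm loc}_{s'}$. Hence, as observed
in \cite{Rychkov}, the restriction $|Q|\le1$ in \eqref{eq:As},
\eqref{eq:avg} and \eqref{eq:dbl} may be replaced by any fixed upper bound
on $\ell(Q)$.

Put $\ell_0\equiv8(K+1)$ and
\[
M_wg(x)\equiv\sup_{Q\ni x,\ \ell(Q)\le\ell_0}m_{Q,w}(|g|),\qquad
M^{(u)}_wg\equiv(M_w[|g|^u])^{1/u}.
\]
By \eqref{eq:dbl} and the Vitali covering lemma, $M_w$ is of weak type
$(1,1)$ for the measure $w\dx$. By interpolation it is bounded on $L^r(w)$
for every constant $r>1$.

\subsection{A maximal inequality}

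The next lemma is the only place where \eqref{eq:C} enters.

\begin{lemma}\label{lem:max}
Let $r(\cdot)\in\LH$ with $r_->1$, and suppose that \eqref{eq:C} holds
for $r(\cdot)$. If $g\ge0$ and $\int g^{r(\cdot)}w\dx\le1$, then
$\int(M_wg)^{r(\cdot)}w\dx\lesssim1$.
\end{lemma}

\begin{proof}
Let $\gamma(x)\equiv(e+|x|)^{-n-1}W(x)^{-1}$. Summing over unit cubes and
using \eqref{eq:W}, we find that $\int\gamma w\dx\lesssim1$.
If $x,y\in Q$ and $\ell(Q)\le\ell_0$, then
\begin{equation}\label{eq:osc}
|r(x)-r(y)|\,\big(|\log w(Q)|+|\log\gamma(x)|\big)\lesssim1.
\end{equation}
Indeed, $\ell(Q)^{ns}W(x)\lesssim w(Q)\lesssim W(x)$ by \eqref{eq:dbl}, so
the second factor is at most a constant times
\[
\log(e+1/\ell(Q))+\log(e+|x|)+|\log W(x)|.
\]
These terms are handled by ${\rm LH}_0$, ${\rm LH}_\infty$ and
\eqref{eq:C}, respectively. For the last one, join $x$ to $y$ by a
bounded number of steps of length at most $1$ and use \eqref{eq:W}.

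Fix such $Q$ and $x$. Put $\rho(\cdot)\equiv r(\cdot)/r_-\ge1$ and
\[
t\equiv\tfrac12m_{Q,w}(g),\qquad
T\equiv\max\big(m_{Q,w}(g^{\rho(\cdot)})^{r_-},\gamma(x)\big).
\]
We claim that $t^{r(x)}\lesssim T$, and may assume that $t>0$.
Averaging $g/t\le1+(g/t)^{\rho(\cdot)}$ gives
$1\le m_{Q,w}((g/t)^{\rho(\cdot)})$. Hence $t^{r(y)}\le T$ at a point
$y\in Q$ where $t^{\rho(\cdot)}$ is smallest. By Jensen's inequality,
$\gamma(x)\le T\le\max(1/w(Q),\gamma(x))$. So \eqref{eq:osc} yields
$t^{r(x)}\le T^{r(x)/r(y)}\lesssim T$, as claimed. Therefore
\[
(M_wg)^{r(\cdot)}\lesssim(M_w[g^{\rho(\cdot)}])^{r_-}+\gamma.
\]
Integrate against $w\dx$ and use the boundedness of $M_w$ on $L^{r_-}(w)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:point}}\label{s3}

Sections \ref{s31} and \ref{s32} estimate sums of atoms. There we assume
\eqref{eq:par} and \eqref{eq:C}. We also assume that $q<\infty$, which
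loses nothing, since atoms and single atoms for $q=\infty$ are such for
every $q$. Section \ref{s33} constructs the atoms and is independent of
all that precedes it. Section \ref{s34} completes the proof.

\subsection{A norm estimate}\label{s31}

With primes denoting conjugate exponents, put
\begin{equation}\label{eq:r}
P(\cdot)\equiv p(\cdot)/v,\qquad u\equiv(q/v)',\qquad
r(\cdot)\equiv P'(\cdot)/u.
\end{equation}
Since $v<p_-\le p_+<q$, we have $1<r_-\le r_+<\infty$, and $r(x)$ is a
Lipschitz function of $p(x)$. Thus Lemma \ref{lem:max} applies to
$r(\cdot)$.

\begin{lemma}\label{lem:dual}
Let functions $G_j\ge0$ and cubes $Q_j$ satisfy, uniformly in $j$,
\begin{equation}\label{eq:test}
\int_{\Rn}G_j^v\,g\,w\dx\lesssim w(Q_j)\inf_{Q_j}M^{(u)}_wg
\quad\text{for all }g\ge0.
\end{equation}
Then
\[
\Big\|\Big(\sum_j|\lambda_j|^vG_j^v\Big)^{1/v}\Big\|_{\Lp}\lesssim
\Big\|\Big(\sum_j|\lambda_j|^v\chi_{Q_j}\Big)^{1/v}\Big\|_{\Lp}.
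\]
\end{lemma}

\begin{proof}
Let $F\equiv\sum_j|\lambda_j|^v\chi_{Q_j}$. By homogeneity we may assume
that $\int F^{P(\cdot)}w\dx\le1$. By monotone convergence it suffices to
bound $\tau\equiv\|H\|_{L^{P(\cdot)}(w)}$ for nonzero bounded functions
$H$ with bounded support and $0\le H\le\sum_j|\lambda_j|^vG_j^v$.
The function $g\equiv(H/\tau)^{P(\cdot)-1}$ satisfies
$\int(g^u)^{r(\cdot)}w\dx=\int(H/\tau)^{P(\cdot)}w\dx=1$.
By \eqref{eq:test}, Young's inequality and Lemma \ref{lem:max},
\begin{align*}
\tau=\int Hgw\dx&\lesssim\int F\,(M^{(u)}_wg)\,w\dx\\
&\le\int F^{P(\cdot)}w\dx+\int(M_w[g^u])^{r(\cdot)}w\dx\lesssim1.
\qedhere
\end{align*}
\end{proof}

\subsection{Proof of $\hA\hookrightarrow\hp$}\label{s32}

By \eqref{eq:par}, $(n+L+1)v>nq_w$. So we can fix $s$ with
\[
q_w<s<q,\qquad ns<(n+L+1)v.
\]
If $\varphi\in\cD_N$ and $|z-x|<t<1$, then
$|\varphi_t(z-\cdot)|\le t^{-n}\chi_{B(x,(K+1)t)}$. Hence
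$\cM_Na\lesssim M^{(s)}_wa$ by \eqref{eq:avg}, and
\begin{equation}\label{eq:Lq}
\|\cM_Na\|_{L^q(w)}\lesssim\|a\|_{L^q(w)}\qquad(a\in L^q(w)).
\end{equation}

\begin{lemma}\label{lem:atom}
If $a$ is a $(p(\cdot),q,L)_w$-atom on $Q$, then $\cM_Na$ and $Q$ satisfy
\eqref{eq:test}.
\end{lemma}

\begin{proof}
Let $I\equiv\inf_QM^{(u)}_wg$. H\"older's inequality, \eqref{eq:Lq} and
\eqref{eq:dbl} give
\[
\int_{2Q}(\cM_Na)^vgw\dx\lesssim w(Q)^{v/q}w(2Q)^{1/u}I\lesssim w(Q)I.
\]
Now let $x\in2^iQ\setminus2^{i-1}Q$ with $i\ge2$. Suppose that
$\varphi_t*a(z)\ne0$, where $\varphi\in\cD_N$ and $|z-x|<t<1$. Then
$2^{i-3}\ell(Q)\le{\rm dist}(x,Q)\le(K+1)t$, that is,
$2^i\ell(Q)\le\ell_0t$. Since $\|a\|_{L^1}\lesssim|Q|$ by \eqref{eq:avg},
\[
|\varphi_t*a(z)|\lesssim(\ell(Q)/t)^{n+L+1}\lesssim2^{-i(n+L+1)}.
\]
For $|Q|<1$, the first inequality follows by subtracting from
$\varphi_t(z-\cdot)$ its Taylor polynomial of degree $L\le N$ at the
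center of $Q$. For $|Q|=1$ it follows from $t<1$. Therefore, by
\eqref{eq:dbl},
\[
\int_{\Rn\setminus2Q}(\cM_Na)^vgw\dx
\lesssim\sum_{i\ge2,\ 2^i\ell(Q)\le\ell_0}
2^{-i(n+L+1)v}\,2^{ins}w(Q)\,m_{2^iQ,w}(g).
\]
Each average on the right is at most $I$, and the geometric series
converges.
\end{proof}

Let $f=\sum_{j\ge0}\lambda_ja_j$ be an atomic expansion. Since it converges
in $\cD'$ and $v\le1$,
\[
\cM_Nf\le|\lambda_0|\cM_Na_0+
\Big(\sum_{j\ge1}|\lambda_j|^v(\cM_Na_j)^v\Big)^{1/v}.
\]
Lemmas \ref{lem:dual} and \ref{lem:atom} bound the second term. The first
occurs only if $w(\Rn)<\infty$, and then $\|\cM_Na_0\|_{\Lp}\lesssim1$ by
\eqref{eq:Lq} and the inequality $t^{p(x)}\le1+t^q$. Thus
\begin{equation}\label{eq:synth}
\|\cM_Nf\|_{\Lp}\lesssim\|f\|_{\hA}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:point} and of
$\hp\hookrightarrow\hA$}\label{s33}

Let $f$ be as in Theorem \ref{thm:point}. Increasing $L$ only strengthens
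that theorem, so we assume that $L\ge N+n+1$. Choose $\phi\in\cD$
supported on $U(0)$, with $\int\phi\dx=1$ and $\int x^\alpha\phi\dx=0$ for
$1\le|\alpha|\le L$. A nonnegative bump function times a suitable
polynomial will do. Write
\[
\phi^k\equiv2^{kn}\phi(2^k\cdot),\qquad f_k\equiv\phi^k*f.
\]
Fix an integer $k_0$ with $27\sqrt n\,2^{-k_0}<1$. Let $\fD_k$ be the set
of closed dyadic cubes of side $2^{-k}$, and let
$\fD\equiv\bigcup_{k\ge k_0}\fD_k$. For $Q\in\fD_k$, put
\[
\eta_Q\equiv\phi^k*\chi_Q,\qquad
b_Q\equiv(\phi^{k+1}-\phi^k)*(\eta_Qf).
\]
The smooth function $b_Q$ is supported on $3Q$. Its moments up to order
$L$ vanish, because those of $\phi^{k+1}-\phi^k$ do. Since
$\sum_{Q\in\fD_k}\eta_Q=1$,
\begin{equation}\label{eq:gen}
\sum_{Q\in\fD_k}b_Q=f_{k+1}-f_k.
\end{equation}
Let $\lambda_Q$ be the largest element of
$\{0\}\cup\{2^j:j\in{\mathbb Z}\}$ that does not exceed the finite number
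$\inf_{27Q}\cM^0_Nf$.

\begin{lemma}\label{lem:pieces}
For $k\ge k_0$, $Q\in\fD_k$ and $x\in3Q$,
\begin{equation}\label{eq:size}
|b_Q(x)|+|f_k(x)|+|f_{k+1}(x)|\lesssim\lambda_Q.
\end{equation}
Moreover, $f=f_{k_0}+\sum_{Q\in\fD}b_Q$, and
$\sum_{Q\in\fD}|\langle b_Q,\theta\rangle|<\infty$ for every
$\theta\in\cD$.
\end{lemma}

\begin{proof}
Each of $b_Q(x)$, $f_k(x)$ and $f_{k+1}(x)$ is the value of $f$ on a test
function supported on $4Q$, whose derivatives of order $\alpha$ are
$O(2^{k(n+|\alpha|)})$. For any $z\in27Q$, such a function is a bounded
multiple of $\varphi_t(z-\cdot)$ with $\varphi\in\cD^0_N$ and
$t=27\sqrt n\,2^{-k}$. This proves \eqref{eq:size}.

Let $Q^0\in\fD_{k_0}$ contain $Q$. The same argument with $z\in27Q^0$ and
$t=27\sqrt n\,2^{-k_0}$ gives
$\|b_Q\|_{L^\infty}\lesssim2^{k(n+N+1)}\lambda_{Q^0}$. Subtracting from
$\theta$ its Taylor polynomial of degree $L$ at the center of $Q$, we
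obtain
\[
|\langle b_Q,\theta\rangle|
\le C_\theta2^{-k(L+1)}2^{k(n+N+1)}|Q|\lambda_{Q^0}
\le C_\theta2^{-k}|Q|\lambda_{Q^0}.
\]
This is summable over the dyadic subcubes of $Q^0$, and only finitely
many $Q^0$ contribute. The expansion of $f$ now follows from
\eqref{eq:gen}, since $f_k\to f$ in $\cD'$.
\end{proof}

It remains to collect the $b_Q$ into atoms. We use the following evident
fact about cubes $S$ and $S'$:
\begin{equation}\label{eq:geo}
S'\cap S\ne\emptyset,\quad\ell(S')\le\tfrac12\ell(S)
\quad\Longrightarrow\quad3S'\subset3S.
\end{equation}
In particular, if $Q,Q'\in\fD$ and $9Q'\subset9Q$, then $27Q'\subset27Q$,
and so $\lambda_{Q'}\ge\lambda_Q$.

Order $\fD$ linearly so that larger cubes come first. For $Q\in\fD$, define
\begin{equation}\label{eq:rule}
\pi(Q)\equiv\text{the first element of }\
\cC(Q)\equiv\{R\in\fD:9R\supset9Q,\ \lambda_R=\lambda_Q\}.
\end{equation}
The set $\cC(Q)$ is finite and contains $Q$. Let $\cS\equiv\pi(\fD)$.

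\begin{lemma}\label{lem:comb}
The map $\pi$ has the following properties.
\begin{enumerate}
\item
If $9Q_2\subset9Q\subset9Q_1$ and $\pi(Q_1)=\pi(Q_2)=R$, then $\pi(Q)=R$.
\item
For each $\lambda$, we have
$\sum_{R\in\cS,\ \lambda_R=\lambda}\chi_{9R}\le2\cdot10^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
$\lambda_R=\lambda_{Q_1}\le\lambda_Q\le\lambda_{Q_2}=\lambda_R$.
Hence $R\in\cC(Q)\subset\cC(Q_2)$, and $R$ is first in the larger set.

(2) Suppose that two cubes $R,R'$ in the sum satisfy
$9R\cap9R'\ne\emptyset$ and $\ell(R')\le\ell(R)/4$. Let $R''$ be the
dyadic parent of $R'$. Then $9R''\supset9R'$, and $27R''\subset27R$ by
\eqref{eq:geo}. Thus
$\lambda=\lambda_R\le\lambda_{R''}\le\lambda_{R'}=\lambda$. So every set
$\cC(Q)$ containing $R'$ contains the earlier cube $R''$, which
contradicts $R'\in\cS$. Hence at most two generations contribute at any
point, each with at most $10^n$ cubes.
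\end{proof}

\begin{lemma}\label{lem:tele}
For $R\in\cS$, the distribution $A_R\equiv\sum_{\pi(Q)=R}b_Q$ is a
function with $|A_R|\le C_0\lambda_R\chi_{9R}$, where $C_0=C_0(n,N,L)$.
Its moments up to order $L$ vanish.
\end{lemma}

\begin{proof}
Both properties pass to limits in $\cD'$. By Lemma \ref{lem:pieces}, it is
therefore enough to prove the bound for the finite sum over the cubes with
$\pi(Q)=R$ and $\ell(Q)\ge2^{-J}$, uniformly in $J$.

Fix $x$, and consider the cubes of this sum for which $x\in3Q$. If there
are none, as is the case for $x\notin9R$, the sum vanishes at $x$.
Otherwise let $Q_1\in\fD_{k_1}$ be a largest one and $Q_2\in\fD_{k_2}$ a
smallest one. Let $k_1<k<k_2$. For \emph{every} $Q\in\fD_k$ with
$x\in3Q$, \eqref{eq:geo} gives $9Q_2\subset9Q\subset9Q_1$, so $\pi(Q)=R$
by Lemma \ref{lem:comb}(1). By \eqref{eq:gen}, these intermediate
generations, if there are any, contribute exactly
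\[
\sum_{k_1<k<k_2}\big(f_{k+1}(x)-f_k(x)\big)=f_{k_2}(x)-f_{k_1+1}(x).
\]
This is $O(\lambda_R)$ by \eqref{eq:size} for $Q_1$ and $Q_2$. The
generations $k_1$ and $k_2$ add at most $2\cdot4^n$ terms, each of which
is $O(\lambda_R)$ by \eqref{eq:size}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}]
By the absolute convergence in Lemma \ref{lem:pieces},
\begin{equation}\label{eq:dec}
f=\sum_{\nu\in{\mathbb Z}^n}\chi_{U(\nu)}f_{k_0}+\sum_{R\in\cS}A_R
\end{equation}
unconditionally in $\cD'$. Since $\ell(9R)<1$, Lemma \ref{lem:tele} says
that $A_R$ is $C_0\lambda_R$ times a bounded atom on $9R$. We have
$\lambda_R\le\cM^0_Nf$ on $9R$, so Lemma \ref{lem:comb}(2) gives
\begin{equation}\label{eq:coef}
\sum_{R\in\cS}\lambda_R^v\chi_{9R}(x)
\le2\cdot10^n\sum_{j:\ 2^j\le\cM^0_Nf(x)}2^{jv}
\lesssim\cM^0_Nf(x)^v\le\cM_Nf(x)^v.
\end{equation}
The function $\chi_{U(\nu)}f_{k_0}$ is
$\mu_\nu\equiv\max_{U(\nu)}|f_{k_0}|$ times a bounded atom on the unit
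cube $U(\nu)$. For $x,z\in U(\nu)$, the function $\phi^{k_0}(x-\cdot)$ is
a bounded multiple of $\varphi_{1/2}(z-\cdot)$ with $\varphi\in\cD_N$.
Hence $\mu_\nu\lesssim\cM_Nf$ on $U(\nu)$, and
$\sum_\nu\mu_\nu^v\chi_{U(\nu)}\lesssim(\cM_Nf)^v$.
\end{proof}

If $f\in\hp$, then $\cM^0_Nf$ is finite almost everywhere. Taking the
$\Lp$-quasi-norm in Theorem \ref{thm:point} proves
Theorem \ref{thm:main}(1).

\subsection{Proof of Theorem \ref{thm:main}(2)}\label{s34}

In view of \eqref{eq:synth} and $\cM^0_Nf\le\cM_Nf$, it remains to show
that
\[
\|f\|_{\hA}\lesssim\|\cM^0_Nf\|_{\Lp}
\]
when the right-hand side is finite. We use \eqref{eq:dec} again. Its
second sum is controlled by \eqref{eq:coef}. For the first, choose
$Q_\nu\in\fD_{k_0}$ inside $U(\nu)$ and containing a point where
$|f_{k_0}|=\mu_\nu$. Then $\mu_\nu\lesssim\cM^0_Nf$ on $Q_\nu$ by
\eqref{eq:size}. Since $w(U(\nu))\lesssim w(Q_\nu)$, the function
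$\chi_{U(\nu)}$ and the cube $Q_\nu$ satisfy \eqref{eq:test}.
Lemma \ref{lem:dual}, with any finite $q$ allowed by \eqref{eq:par}, gives
\[
\Big\|\Big(\sum_\nu\mu_\nu^v\chi_{U(\nu)}\Big)^{1/v}\Big\|_{\Lp}
\lesssim
\Big\|\Big(\sum_\nu\mu_\nu^v\chi_{Q_\nu}\Big)^{1/v}\Big\|_{\Lp}
\lesssim\|\cM^0_Nf\|_{\Lp}.
\]
This finishes the proof. \qed

\section{Examples and proof of Theorem \ref{thm:sharp}}\label{s4}

\subsection{Pairs satisfying \eqref{eq:C}}

Let $w\in A^{\rm loc}_\infty$ and $p(\cdot)\in\LH$. If $w$ is doubling on
all cubes, as every $A_\infty$ weight is, then comparing $U(x)$ and $U(0)$
with a cube containing both gives \eqref{eq:poly}. The weights
$(1+|x|)^\mu$, $\mu\in{\mathbb R}$, also satisfy \eqref{eq:poly}. For all
these weights, \eqref{eq:C} holds for every exponent.

For an arbitrary $w\in A^{\rm loc}_\infty$, iterating \eqref{eq:W} gives
$|\log W(x)|\lesssim1+|x|$. So \eqref{eq:C} holds for every such weight,
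exponential weights included, if $|p(x)-p_\infty|\lesssim(1+|x|)^{-1}$.

\subsection{Weights that violate \eqref{eq:poly}}

The obstruction is that two nearby unit cubes have comparable weights,
while their characteristic functions may have very different norms.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The function $\log W$ is continuous and \eqref{eq:poly} fails. So there
are points $x_1,x_2,\ldots$ such that, with $W_k\equiv W(x_k)$,
\[
|x_{k+1}|\ge|x_k|+20\sqrt n,\qquad|\log W_k|\ge4k\log(e+|x_k|).
\]
Let $U_k\equiv U(x_k)$ and $V_k\equiv U_k+(3,0,\ldots,0)$. Put
$\varepsilon_k\equiv k/\log W_k$ and
\[
\frac1{p(x)}\equiv\frac12+
\sum_{k\ge1}\varepsilon_k\max\big(0,1-{\rm dist}(x,V_k)\big).
\]
The summands are supported on the disjoint cubes $9U_k$, and
$|\varepsilon_k|\le1/(4\log(e+|x_k|))$. Hence $p(\cdot)$ takes values in
$[4/3,4]$, is Lipschitz, and satisfies ${\rm LH}_\infty$ with
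$p_\infty=2$. Moreover, $p(\cdot)=2$ on $3U_k$ and
$1/p(\cdot)=1/2+\varepsilon_k$ on $V_k$. Define
\[
f\equiv\sum_{k\ge1}\lambda_k\chi_{U_k},\qquad
\lambda_k\equiv2^{-k}W_k^{-1/2}.
\]
This sum is locally finite. Each $\chi_{U_k}$ is a bounded atom, since
$|U_k|=1$. As the cubes are disjoint,
\[
\|f\|_{\hA}\le\|f\|_{\Lp}=\Big(\sum_{k\ge1}4^{-k}\Big)^{1/2}<1.
\]
Also $\cM^0_Nf\lesssim\sum_k\lambda_k\chi_{3U_k}$, which belongs to $\Lp$
because $w(3U_k)\lesssim W_k$.

On the other hand, take a nonnegative $\varphi\in\cD_N$ that is a positive
constant on $B(0,K/2)$. Then
$\cM_Nf\ge\varphi_{1/2}*f\gtrsim\lambda_k$ on $V_k$. Since
$w(V_k)\sim W_k$, for every $k$ we have
\[
\|\cM_Nf\|_{\Lp}\gtrsim\lambda_k\,w(V_k)^{\frac12+\varepsilon_k}
\sim2^{-k}W_k^{\varepsilon_k}=(e/2)^k.
\]
Thus $f\notin\hp$.
\end{proof}

\begin{example}
Let $n=1$ and $w(x)=e^x$, a weight considered in
\cite[Section 9.3]{INNS}. It lies in $A^{\rm loc}_s$ for every $s>1$, and
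$\log W(x)\ge x$. The construction above applies with $x_k=100^k$.
\end{example}

\begin{remark}\label{rem:gap}
Proposition 2.17 of \cite{INNS} asserts that the local weighted maximal
operator is bounded on $\Lp$ for all $w\in A^{\rm loc}_\infty$ and all
$p(\cdot)\in\LH$ with $p_->1$. That operator uses cubes of side at most
$1$, but by \eqref{eq:dbl} a fixed iterate of it dominates $M_w$ up to a
constant. In the example above, $f\in\Lp$ and $M_wf\gtrsim\lambda_k$ on
$V_k$, so the proposition fails.

Conversely, we used \eqref{eq:C} only to know that $M_w$ is bounded on
$L^{r(\cdot)}(w)$ for the single exponent in \eqref{eq:r}.
Theorem \ref{thm:main}(2) therefore holds, with the same proof, whenever
this is so (with some finite $q$ as in \eqref{eq:par}, if $q=\infty$).
The argument in \cite[Section 5]{INNS} invokes this boundedness with a
larger value of $u$, which implies ours by Jensen's inequality. Hence the
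present proof covers every case to which that argument applies.
\end{remark}

\end{document}
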